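# Collective excitations of a trapped degenerate Fermi gas at arbitrary collision rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized Boltzmann equation for a harmonically trapped Fermi gas in the degenerate limit, keeping the full collision integral. For a two-component gas with $s$-wave collisions the equation separates into finite blocks. The complex frequencies of all density and current modes, at any collision rate and in any harmonic trap, are the zeros of explicit determinants. In a spherical trap the hydrodynamic law $\omega^2=W\omega_f^2$, with $W=l+4n(n+l+2)/3$, is the first term of a convergent series in the collision time. The next term is the damping rate $\Gamma=\omega_f^2\tau_\eta[2W-8+3l(l+1)/W]/5$, where $\tau_\eta$ is the ratio of viscosity to pressure. The second-order frequency shift is also found. Closed formulas for the damping are further derived for a spin-polarized gas with $p$-wave collisions, for axially symmetric traps, and for the nearly collisionless regime.

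## 1. Introduction

The frequencies and damping rates of shape oscillations are among the most precise probes of trapped Fermi gases. Experiments have followed them between the hydrodynamic and collisionless regimes and have resolved modes with several nodes [1]. For a degenerate gas in local equilibrium inside a spherical trap, Amoruso, Meccoli, Minguzzi and Tosi [2], and independently Bruun and Clark [3], obtained
$$\omega^2=W\omega_f^2,\qquad W=l+\tfrac43\,n(n+l+2),\tag{1}$$
with $n$ radial nodes and angular momentum $l$. Csordás and Graham [4] extended this solution to triaxial traps. These results assume an infinite collision rate and give no damping.

Finite collision rates have been treated by truncating the moment equations at second order [5,6] or fourth order [7], and by simulation [8]. Those studies concern the lowest modes. Lewis and Romatschke [9] reached the surface modes up to $l=5$ within second-order hydrodynamics, assuming an isothermal gas and a constant ratio of viscosity to pressure. Exact treatments of the Fermi-liquid collision integral exist for uniform systems. They begin with the work of Brooker and Sykes and of Højgaard Jensen, Smith and Wilkins [10], and include finite frequencies [11] and recent work on sound in atomic gases [12]. We know of no corresponding solution for the trapped spectrum, and we supply one here.

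We consider a dilute normal gas with many atoms, neglect mean-field shifts, and work to leading order in $T/T_f$ at fixed collision time $\tau$. This is the usual Abrikosov–Khalatnikov limit [13], and we make no further approximation. Equation (1) does not depend on which collisions maintain equilibrium, but its corrections do. We therefore treat both the balanced two-component gas of Refs. [3,5], with the components moving in phase, and the spin-polarized gas of Ref. [2].

In Sect. 2 we separate the kinetic equation of the two-component gas and derive its dispersion relation at arbitrary $\tau$. In Sect. 3 we specialize to a spherical trap and obtain the corrections to Eq. (1) for every $n$ and $l$, including the damping of the polarized gas. Sect. 4 treats axial symmetry and Sect. 5 the nearly collisionless regime. Sect. 6 summarizes the results and their limits. Two Appendices contain the reduction of the collision integral and an error estimate for the polarized gas.

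## 2. Small-amplitude excitations at arbitrary collision rate

### 2.1 The kinetic equation

Let $V_0=\frac m2\sum_a\omega_a^2R_a^2$, $\epsilon=p^2/2m+V_0$ and $\xi=(\epsilon-\mu)/k_BT$. Write the deviation from the Fermi distribution as $f_0(1-f_0)\Phi$. The variables
$$x_a=\omega_aR_a\sqrt{m/2\epsilon},\qquad y_a=p_a/\sqrt{2m\epsilon}$$
satisfy $x^2+y^2=1$, so each energy shell is a unit sphere $S^5$. The streaming term generates a rotation of this sphere:
$$A=\sum_a\omega_aM_{aa},\qquad M_{ab}=y_b\,\partial_{x_a}-x_a\,\partial_{y_b}.\tag{2}$$

Let $\psi(\mathbf x,\mathbf y,u)$ be the Fourier transform of $\Phi/[2\cosh(\xi/2)]$ with respect to $\xi/\pi$. We use the norm of $L^2(S^5\times\mathbb R)$, in which $A$ is anti-Hermitian. At leading order the parts even and odd in $u$ decouple. Only the even part carries density and current, and we keep that part throughout. As shown in Appendix A, it obeys
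$$\partial_t\psi+A\psi=-\frac{\rho}{\tau}\,C\psi,\qquad C=-\partial_u^2+1-2\hat\alpha\,\mathrm{sech}^2u,\qquad\hat\alpha=\sum_k\alpha_k\Pi_k .\tag{3}$$
Here $\Pi_k$ projects on the spherical harmonics of order $k$ in the momentum direction $\hat{\mathbf y}$.

For the two-component gas with scattering length $a_s$,
$$\rho=1,\qquad\frac1\tau=\frac{2\pi ma_s^2(k_BT)^2}{\hbar^3},\qquad\alpha_k=\frac{2-(-1)^k}{2k+1}.\tag{4}$$
For the polarized gas with scattering volume $\mathcal V$ and central Fermi wavenumber $k_f$,
$$\rho=y^4,\qquad\frac1\tau=\frac{48\pi m\mathcal V^2k_f^4(k_BT)^2}{5\hbar^3},\qquad\alpha_2=\frac37.\tag{5}$$

On each $k$, the operator $C$ is a Pöschl–Teller Hamiltonian [14] with continuous spectrum $[1,\infty)$. For $0<\alpha_k\le1$ it has one bound state, $\mathrm{sech}^\nu u$, with eigenvalue $1-\nu^2$, where $\nu(\nu+1)=2\alpha_k$. In both gases $\alpha_0=\alpha_1=1$ and $\sup_{k\ge2}\alpha_k<1$.

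The kernel of $C$ therefore consists of the states with $k=0,1$ and profile $\chi(u)=\mathrm{sech}(u)/\sqrt2$. These describe local equilibrium. We denote the projector on them by $P$ and set $Q=1-P$. Then $C\ge gQ$ for some $g>0$.

### 2.2 Separation into finite blocks

For the two-component gas $\rho=1$: the collision rate is the same everywhere in the cloud. This has a strong consequence.

The Laplacian on $S^5$ is the Casimir operator of $SO(6)$. It commutes with $A$, which is a generator of that group. It also commutes with $\hat\alpha$, which is a function of the squared angular momentum in $\mathbf y$ space and is thus built from generators. Hence **Eq. (3) leaves invariant each space $\mathcal H_K$ of hyperspherical harmonics of degree $K$**, for all trap frequencies and all $\tau$. These spaces are finite-dimensional and mutually orthogonal, and together they are complete on $S^5$.

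Low-order polynomials were already known to close under streaming [7], and the degree was known to be a quantum number of ideal hydrodynamics [4]. What is new here is that the full collision integral conserves the degree as well.

### 2.3 The dispersion relation

Take $\mathcal H_K$, or one of its symmetry sectors, and let $d$ be its dimension. Then $A$ and $\hat\alpha$ are $d\times d$ matrices, which in general do not commute. A mode proportional to $e^{-i\omega t}$ is an even, square-integrable solution of
$$-\psi''+\left[1+\tau(A-i\omega)-2\hat\alpha\,\mathrm{sech}^2u\right]\psi=0.\tag{6}$$

Let $v_1,\dots,v_d$ be orthonormal eigenvectors of $A$, with $Av_r=iq_rv_r$. The $q_r$ are integer combinations of the $\omega_a$. Define
$$\kappa_r=\sqrt{1-i\tau(\omega-q_r)},\qquad\mathrm{Re}\,\kappa_r>0.$$
This excludes the half-lines $\omega=q_r-i\gamma$, $\gamma\ge1/\tau$, which form the spectrum when the $\mathrm{sech}^2$ term is absent. That term is relatively compact, and the complement of the half-lines is connected. The half-lines therefore remain the essential spectrum, and the rest of the spectrum consists of isolated eigenvalues.

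For $u>0$ we seek solutions of the form
$$\psi_r(u)=\sum_{s\ge0}c_s\,\mathrm{sech}^{\kappa_r+2s}u,\qquad c_0=v_r.$$
Since $(\mathrm{sech}^zu)''=z^2\,\mathrm{sech}^zu-z(z+1)\,\mathrm{sech}^{z+2}u$, Eq. (6) gives $c_s=T_s^{(r)}c_{s-1}$, where
$$T_s^{(r)}=\left[4s(s+\kappa_r)-\tau(A-iq_r)\right]^{-1}\left[(\kappa_r+2s-2)(\kappa_r+2s-1)-2\hat\alpha\right].\tag{7}$$
The inverse always exists, because $A-iq_r$ is anti-Hermitian and $4s(s+\kappa_r)$ has positive real part.

For large $s$ we have $T_s^{(r)}=1-3/(2s)+O(s^{-2})$, locally uniformly in $\omega$. The series thus converges for $u>0$, and the limit
$$b_r(\omega)=\lim_{s\to\infty}s^{3/2}\,T_s^{(r)}\cdots T_2^{(r)}T_1^{(r)}\,v_r\tag{8}$$
exists and is analytic off the half-lines.

The potential in Eq. (6) is integrable, so the solutions that decay as $u\to+\infty$ form a space of dimension $d$, as they do without it. The $\psi_r$ behave as $v_r(2e^{-u})^{\kappa_r}$ and are therefore a basis of this space. Their derivatives are
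$$\psi_r'=-\tanh u\sum_s(\kappa_r+2s)\,c_s\,\mathrm{sech}^{\kappa_r+2s}u.$$
Now $(\kappa_r+2s)c_s=2s^{-1/2}[b_r+o(1)]$, and $\sum_s s^{-1/2}z^s\sim\sqrt{\pi/(1-z)}$ as $z=\mathrm{sech}^2u\to1$. It follows that $\psi_r'(0)=-2\sqrt\pi\,b_r$.

A combination of the $\psi_r$ extends to an even solution exactly when its derivative vanishes at the origin. **The eigenfrequencies off the half-lines are therefore precisely the roots of**
$$\boxed{\det\left[b_1(\omega),\dots,b_d(\omega)\right]=0.}\tag{9}$$
This holds in every block, at every collision rate and for any trap anisotropy.

## 3. Eigenmodes in a spherical trap

We set $\omega_f=1$, restoring it in the final damping rates, and write
$$L=l(l+1),\qquad E=(K+2)^2.$$

### 3.1 Matrix of the streaming term

Put $\mathbf x=\hat{\mathbf x}\cos\beta$ and $\mathbf y=\hat{\mathbf y}\sin\beta$. At fixed $K$, $l$ and $m_z$, an orthonormal basis is
$$|jk\rangle=\frac{g_{jk}(\beta)}{\sin\beta\cos\beta}\,\left[Y_j(\hat{\mathbf x})\otimes Y_k(\hat{\mathbf y})\right]_{lm_z},$$
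with $|j-k|\le l\le j+k$ and $K-j-k=0,2,4,\dots$ The function $g_{jk}$ is the normalized regular solution, positive near $\beta=0$, of
$$-g''+Ug=Eg,\qquad U=\frac{j(j+1)}{\cos^2\beta}+\frac{k(k+1)}{\sin^2\beta}.\tag{10}$$
In this basis $\hat\alpha$ is diagonal. Density fluctuations occur in the blocks with $K=2n+l$, which have $d=(n+1)(l+1)$.

The operator $M_{ab}$ connects $(j,k)$ to $(j',k')=(j\pm1,k\pm1)$. By the gradient formula [15], each such component is $\hat x_a\hat y_b$ times the operator
$$B=-\partial_\beta+\zeta\tan\beta-\zeta'\cot\beta$$
acting on $g$. Here $\zeta=j$ for $j'=j-1$ and $\zeta=-j-1$ for $j'=j+1$, and $\zeta'$ is defined in the same way from $k$.

Direct multiplication gives $B^\dagger B=-\partial_\beta^2+U-(\zeta+\zeta')^2$. Since $M_{ab}$ preserves $\mathcal H_K$, we obtain
$$Bg_{jk}=(k'-k)\left[E-(\zeta+\zeta')^2\right]^{1/2}g_{j'k'}.$$
The sign follows from $g_{jk}\sim\beta^{k+1}$ when $k'=k-1$, and from antisymmetry otherwise.

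The matrix elements of $\hat{\mathbf x}\cdot\hat{\mathbf y}$ are tabulated $6j$ symbols [15]. They are all nonnegative once $|jk\rangle$ is multiplied by $(-1)^{\lfloor(j+k)/2\rfloor}$. Thus $A$ is real and antisymmetric, with
$$\langle j{+}1,k{+}1|A|jk\rangle=\left[\frac{(j{+}k{+}l{+}2)(j{+}k{+}l{+}3)(j{+}k{-}l{+}1)(j{+}k{-}l{+}2)\,\{E-(j{+}k{+}2)^2\}}{4(2j+1)(2j+3)(2k+1)(2k+3)}\right]^{1/2},$$
$$\langle j{-}1,k{+}1|A|jk\rangle=\left[\frac{(l{+}j{-}k{-}1)(l{+}j{-}k)(l{-}j{+}k{+}1)(l{-}j{+}k{+}2)\,\{E-(j{-}k{-}1)^2\}}{4(2j-1)(2j+1)(2k+1)(2k+3)}\right]^{1/2}.\tag{11}$$

Equations (7)–(9) and (11) give the dispersion relation explicitly for every $(n,l)$. For example, the quadrupole block has
$$A=\sqrt2\begin{pmatrix}0&-1&0\\1&0&-1\\0&1&0\end{pmatrix},\qquad\hat\alpha=\mathrm{diag}(1,1,\tfrac15).$$

### 3.2 Damping and frequency shift in the collisional regime

The block $(n,l)$ contains the density state $e_0=|l0\rangle$ and at most two velocity states $|l\pm1,1\rangle$. From Eq. (11),
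$$Ae_0=\sqrt{a_+}\,|l{+}1,1\rangle+\sqrt{a_-}\,|l{-}1,1\rangle,$$
$$a_+=\frac{(l+1)[E-(l+2)^2]}{3(2l+1)},\qquad a_-=\frac{l\,[E-(l-1)^2]}{3(2l+1)}.$$
Let $e_\parallel$ be the unit vector along $Ae_0$, and let $e_\perp$ be the velocity state orthogonal to it, if there is one. Then $PAP$ annihilates $e_\perp$ and has the eigenvalues $\pm i\sqrt W$, where
$$W=a_++a_-=\tfrac13\left[K(K+4)-l(l+1)\right].\tag{12}$$
With $K=2n+l$ this is Eq. (1), now seen to be a difference of two Casimir eigenvalues. It also gives
$$a_+=\frac{(l+1)(W-l)}{2l+1},\qquad a_-=\frac{l(W+l+1)}{2l+1}.$$

To go further we eliminate $Q\psi$ from Eq. (6):
$$i\omega\,P\psi=\left[PAP-PAQ\,(C/\tau+QAQ-i\omega)^{-1}QAP\right]P\psi.\tag{13}$$
On the block $\|A\|\le K$, so the inverse has a convergent Neumann series for $\tau(K+|\omega|)<g$. The roots $\pm\sqrt W$ are simple at $\tau=0$, apart from the static case $n=l=0$, which we exclude. By the implicit function theorem, **each frequency of Eq. (1) is the first term of a power series in $\tau$ with nonzero radius of convergence.**

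We have $QAP=\Pi_2AP$ and $\Pi_2A\Pi_2=0$. Equation (13) therefore reads
$$i\omega\,P\psi=\left[PAP+(\tau_\eta+i\omega\tau_2^2)\,S+O(\tau^3)\right]P\psi,\qquad S=(\Pi_2A\Pi_1)^\dagger(\Pi_2A\Pi_1),\tag{14}$$
where $C_2$ is the restriction of $C$ to $k=2$ and
$$\tau_\eta=\tau\langle\chi,C_2^{-1}\chi\rangle,\qquad\tau_2^2=\tau^2\|C_2^{-1}\chi\|^2.$$
The time $\tau_\eta$ is the exact ratio of shear viscosity to pressure [10]. The series in Appendix A give $\tau_\eta\simeq1.01\,\tau$ and $\tau_2^2\simeq1.06\,\tau^2$.

The elements of Eq. (11) that enter $S$ are
$$\langle l{+}2,2|A|l{+}1,1\rangle^2=\frac{2(l+2)(3W-7l-12)}{5(2l+3)},\qquad\langle l,2|A|l{+}1,1\rangle^2=\frac{(2l-1)\,a_-}{5(2l+3)},$$
$$\langle l{-}2,2|A|l{-}1,1\rangle^2=\frac{2(l-1)(3W+7l-5)}{5(2l-1)},\qquad\langle l,2|A|l{-}1,1\rangle^2=\frac{(2l+3)\,a_+}{5(2l-1)}.\tag{15}$$
In the basis $|l+1,1\rangle$, $|l-1,1\rangle$ they combine into
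$$5S=W\,e_\parallel e_\parallel^\dagger+3W-16+6Z,\qquad Z=\mathrm{diag}(-l,\;l+1).$$
Since $\langle e_\parallel,Ze_\parallel\rangle=L/W$ and $Z^2=Z+L$, we find
$$S_{\parallel\parallel}=\frac25\left(2W-8+\frac{3L}W\right),\qquad S_{\parallel\perp}^2=\frac{36L\,(W^2+W-L)}{25\,W^2}.\tag{16}$$

Eliminating the amplitudes of $e_0$ and $e_\perp$ from Eq. (14) leaves
$$\omega^2=W-i\omega\tau_\eta S_{\parallel\parallel}+W\tau_2^2S_{\parallel\parallel}-\tau_\eta^2S_{\parallel\perp}^2+O(\tau^3).$$
Hence $\omega=\sqrt W-i\Gamma_{nl}+\Delta_{nl}+O(\tau^3)$, with the damping rate
$$\boxed{\Gamma_{nl}=\frac{\omega_f^2\tau_\eta}{5}\left[2W-8+\frac{3l(l+1)}{W}\right]}\tag{17}$$
and the frequency shift
$$\Delta_{nl}=\frac1{2\sqrt W}\left[W\tau_2^2S_{\parallel\parallel}-\tau_\eta^2\left(S_{\parallel\perp}^2+\tfrac14S_{\parallel\parallel}^2\right)\right].\tag{18}$$

Equation (17) has two known limits. For $n=0$ it gives $(l-1)\,\omega_f^2\tau_\eta$, the form found for $l\le5$ in the model of Ref. [9]. For large $n$ it approaches $2\omega^2\tau_\eta/5$, the attenuation of first sound in a uniform gas.

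It also identifies the undamped oscillations at *every* $\tau$. By Eq. (3),
$$\mathrm{Im}\,\omega\,\|\psi\|^2=-\langle\psi,\rho C\psi\rangle/\tau.$$
A real frequency therefore requires $Q\psi=0$ and hence $QAP\psi=0$. For $\omega\neq0$ this means $S_{\parallel\parallel}=0$, that is, $2W^2-8W+3L=0$. Among the values (1), the only solutions are the dipole mode ($l=1$, $W=1$) and the breathing mode ($l=0$, $W=4$).

### 3.3 The spin-polarized gas

With $p$-wave collisions the rate vanishes at the edge as $y^4=(1-x^2)^2$. The blocks are then coupled, and a collisionless surface layer is present however small $\tau$ is. The leading damping can nevertheless be found exactly.

Start from the hydrodynamic mode $\psi_0=\chi\,(e_0-ie_\parallel)/\sqrt2$. We prove in Appendix B that
$$\lim_{\tau\to0}\;\sup_{t\ge0}\left\|\psi(t)-e^{-i\sqrt Wt-\Gamma t}\psi_0\right\|=0,\qquad\Gamma=\frac{\tau_\eta}{2}\left\|y^{-2}\,\Pi_2Ae_\parallel\right\|^2.\tag{19}$$
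Here $\tau_\eta\simeq1.39\,\tau$ refers to the trap centre. This $\Gamma$ is the familiar viscous dissipation integral [16], and Eq. (19) shows that no cutoff at the edge is needed.

To evaluate it, write $\Pi_2A^2e_0=\sum_jh_j|j2\rangle$, with $j=l,\,l\pm2$. Equations (15) and (16) give
$$\sum_jh_j^2=\tfrac25\left(2W^2-8W+3L\right),$$
$$\sum_jh_j^2\,[j(j+1)-L]=(4l+6)h_{l+2}^2-(4l-2)h_{l-2}^2=\tfrac45\left[6W^2-(10L+24)W+19L\right].\tag{20}$$

The operator $y^{-4}=\sin^{-4}\beta$ is diagonal in $j$. Differentiating the eigenvalue of Eq. (10) with respect to $k$, at a fixed number of nodes, gives
$$\langle y^{-2}\rangle=\frac{2(K+2)}{2k+1}.$$
Eigenfunctions of Eq. (10) also obey the hypervirial identity $\langle f'''+4f'(E-U)-2fU'\rangle=0$. We take $f=\cot\beta$, for which the boundary terms vanish when $k=2$, and obtain
$$[4k(k+1)-3]\,\langle y^{-4}\rangle=2\,[E-1-j(j+1)+k(k+1)]\,\langle y^{-2}\rangle.$$
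Therefore
$$\langle j2|y^{-4}|j2\rangle=\frac{4(K+2)}{105}\,[E+5-j(j+1)].$$

Combining this with Eq. (20) and $E+5-L=3W+9$, we arrive at
$$\boxed{\Gamma^{\rm pol}_{nl}=\frac{4(2n+l+2)}{525}\,\omega_f^2\tau_\eta\left[6W^2-18W-24+l(l+1)\left(29-\frac{11}W\right)\right].}\tag{21}$$
This vanishes for the dipole and breathing modes, as it must. For surface modes it reduces to $\frac4{15}(l+2)(l^2-1)\,\omega_f^2\tau_\eta$, which grows as $l^3$ rather than as $l$.

## 4. Extension to axially symmetric confinement

We return to the two-component gas. Equations (9) and (14) hold in any harmonic trap. For a real function $\phi(\mathbf x)$, define $D_a=\omega_a\partial_{x_a}$ and $F_a=\omega_ax_a$. Then
$$A^2\phi=y_ay_bD_aD_b\phi-\mathbf F\cdot\mathbf D\phi.$$
The hydrodynamic modes are the solutions of
$$-\Pi_0A^2\phi=-\tfrac13y^2D^2\phi+\mathbf F\cdot\mathbf D\phi=\Omega^2\phi.\tag{22}$$
Averages over $S^5$ become averages over the unit ball with weight $(1-x^2)^{1/2}$, and we normalize $\langle\phi^2\rangle=1$.

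Suppose that $\Omega^2\ne0$ is simple within its symmetry sector of $\mathcal H_K$. Equation (14) then gives
$$\Gamma=\frac{\tau_\eta}{2\Omega^2}\,\|\Pi_2A^2\phi\|^2=\frac{\tau_\eta}{15\,\Omega^2}\left\langle y^4\left[(D_aD_b\phi)^2-\tfrac13(D^2\phi)^2\right]\right\rangle.$$

Introduce
$$I=\langle|\mathbf F\times\mathbf D\phi|^2\rangle,\qquad J=\sum_a\omega_a^2\langle y^2(D_a\phi)^2\rangle,\qquad\Sigma=\sum_a\omega_a^2.$$
Equation (22) implies $\langle y^2|\mathbf D\phi|^2\rangle=3\Omega^2$. We integrate by parts twice in the first of the following averages. For the second, we square Eq. (22) and integrate the cross term by parts. No boundary terms arise, and we get
$$\langle y^4(D_aD_b\phi)^2\rangle=\langle y^4(D^2\phi)^2\rangle+15I+5J-15\Sigma\Omega^2,$$
$$\tfrac19\langle y^4(D^2\phi)^2\rangle=\Omega^4-I-\tfrac23J+\Sigma\Omega^2.$$
It follows that
$$\Gamma=\frac{\tau_\eta}{15\,\Omega^2}\left[6\Omega^4+9I+J-9\Sigma\Omega^2\right].\tag{23}$$

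Now take the trap frequencies $(1,1,\lambda)$ in units of $\omega_f$. Write $W=\Omega^2$ and $W'=dW/d(\lambda^2)$. The Hellmann–Feynman theorem applied to Eq. (22) gives
$$\langle y^2(\partial_{x_3}\phi)^2\rangle=3W',\qquad\langle y^2|\nabla_\perp\phi|^2\rangle=3(W-\lambda^2W').$$
The Casimir eigenvalue gives
$$K(K+4)=\langle|\mathbf x\times\nabla\phi|^2\rangle+\langle y^2|\nabla\phi|^2\rangle,$$
and the axial component of the first term is $m_z^2$. Hence
$$J=3W+3\lambda^2(\lambda^2-1)W',\qquad I=m_z^2+\lambda^2\left[K(K+4)-m_z^2-3W+3(\lambda^2-1)W'\right].$$
Equation (23) becomes
$$\boxed{\Gamma=\frac{\omega_f^2\tau_\eta}{5W}\Big\{2W^2-(5+12\lambda^2)W+3(1-\lambda^2)m_z^2+3\lambda^2K(K+4)+10\lambda^2(\lambda^2-1)W'\Big\}.}\tag{24}$$
The damping of a mode is thus fixed by its quantum numbers and by its frequency as a function of anisotropy. No eigenfunction is needed.

For the modes listed in Ref. [2], in units of $\omega_f^2\tau_\eta$, Eq. (24) gives:

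- Zero for the sloshing mode.
- $1$ for the $m_z=2$ quadrupole, and $2\lambda^2/(1+\lambda^2)$ for the $m_z=1$ quadrupole.
- $1/3$ and $24\lambda^2/25$ for the two coupled monopole–quadrupole modes when $\lambda\ll1$.

These lowest cases agree with the moment method [5,6] once its variational relaxation time is replaced by the exact $\tau_\eta$. Equation (24) extends them to arbitrary $K$ and $m_z$.

## 5. Nearly collisionless regime

For large $\tau$, set $\omega=q-i\gamma/\tau$, where $iq$ is an eigenvalue of $A$ in the block. Let $\mathcal E$ be the projector on its eigenspace. Equation (6) becomes
$$[\tau(A-iq)+C-\gamma]\,\psi=0.$$

The operator $\tau(A-iq)-\partial_u^2+1-\gamma$ is normal and commutes with $\mathcal E$. For bounded $\gamma$, its inverse on the complement of $\mathcal E$ is $O(1/\tau)$. The remaining term, $2\hat\alpha\,\mathrm{sech}^2u$, has norm at most 2. Eliminating the complement therefore leaves
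$$\left[-\partial_u^2+1-2\,\mathcal E\hat\alpha\mathcal E\,\mathrm{sech}^2u+O(1/\tau)\right]\mathcal E\psi=\gamma\,\mathcal E\psi.$$

The eigenvalues $\bar\alpha$ of the Hermitian matrix $\mathcal E\hat\alpha\mathcal E$ lie in $(0,1]$. Each gives a scalar Pöschl–Teller problem with one isolated bound state, which the bounded remainder shifts by $O(1/\tau)$. The block thus has $d$ modes with
$$\boxed{\omega=q-\frac{i}{2\tau}\left[1-4\bar\alpha+\sqrt{1+8\bar\alpha}\,\right]+O(\tau^{-2}).}\tag{25}$$

Consider the surface mode with $q=l\omega_f$ in a spherical trap. Its eigenvector is $(x_+-iy_+)^l$, where $x_+=x_1+ix_2$ and $y_+=y_1+iy_2$. The term $x_+^{l-k}y_+^k$ has squared norm proportional to $(l-k)!\,k!$, so
$$\bar\alpha=2^{-l}\sum_{k=0}^l\binom lk\frac{2-(-1)^k}{2k+1}.$$
For the quadrupole $\bar\alpha=4/5$. The collisionless frequency $2\omega_f$ of Ref. [2] then becomes
$$\omega=2\omega_f-\frac i\tau\left(\sqrt{\frac{37}{20}}-\frac{11}{10}\right)+O(\tau^{-2}).\tag{26}$$

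The second-order moment method [5] uses a single time $\tau_Q=15\tau/16$. It predicts the damping $1/(4\tau_Q)$ in this regime and $\omega_f^2\tau_Q$ in the collisional one. Equation (26) requires $\tau_Q\simeq0.96\,\tau$, whereas Eq. (17) requires $\tau_Q\simeq1.01\,\tau$. The moment estimate is therefore good to several per cent, but no single relaxation time reproduces both limits.

## 6. Summary and concluding remarks

In a degenerate two-component gas, streaming and collisions both conserve the hyperspherical degree on the Fermi surface in phase space. This leads to the dispersion relation (9), which covers all density and current modes at every collision rate and in any harmonic trap. The hydrodynamic law (1) and the collisionless frequencies are its two limits. Their corrections are given in closed form by Eqs. (17), (18), (24) and (25). For the spin-polarized gas we have obtained the leading damping (21) of every mode in a spherical trap, but not the full crossover.

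The results are exact for Eq. (3), in which the limit $T/T_f\to0$ is taken before $\tau$ is varied. They leave out the thermal tail beyond the Thomas–Fermi radius, mean-field shifts and pairing. For $N$ atoms in two components,
$$\frac1{\omega_f\tau}=\pi(3N)^{1/3}(k_fa_s)^2\,(T/T_f)^2,$$
so the collisional side of the crossover requires very large clouds when the gas is weakly interacting. At present-day atom numbers, the formulas for that side serve mainly as exact benchmarks for moment expansions and simulations.

## Appendix A. The collision integral in the degenerate limit

This reduction follows Refs. [10,13]. The linearized collision term for $\Phi_1$ is
$$-\frac{2\pi}\hbar\left(\frac{4\pi\hbar^2}m\right)^2\int\frac{d^3p_2\,d^3p_3}{(2\pi\hbar)^6}\,\sigma\,\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,\frac{f_2(1-f_3)(1-f_4)}{1-f_1}\,(\Phi_1+\Phi_2-\Phi_3-\Phi_4).$$
For two components $\sigma=a_s^2$. For identical fermions $\sigma=18\mathcal V^2k_{\rm rel}^4\cos^2\vartheta$, which includes the factor $1/2$ for identical final states. Here $k_{\rm rel}$ is the relative wavenumber and $\vartheta$ is the scattering angle.

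### A1. Angular and energy integrals

At leading order all four momenta lie on the local Fermi sphere, of radius $\hbar k_fy$. Define
$$s_0=\tfrac12|\hat{\mathbf p}_1+\hat{\mathbf p}_2|,\qquad s_1=\tfrac12|\hat{\mathbf p}_1-\hat{\mathbf p}_3|,\qquad s_2=\tfrac12|\hat{\mathbf p}_1-\hat{\mathbf p}_4|,$$
so that $s_0^2+s_1^2+s_2^2=1$.

Integrating over $\mathbf p_3$ at fixed energies gives $2\pi m^2/|\mathbf p_1+\mathbf p_2|$, with $\vartheta$ uniformly distributed. The measure therefore becomes $8\pi^2m^3(k_BT)^2d\xi_2\,d\xi_3$ times an average in which $s_0$ and $\vartheta$ are uniform. This is the uniform average over the unit sphere of $(s_0,s_1,s_2)$. It contains no factor of the local Fermi momentum.

With $w=1/[2\cosh(\xi/2)]$, the occupation factor equals $w_2w_3w_4/w_1$. Let $\psi=w\Phi$ be even in $\xi$ and of order $k$ in $\hat{\mathbf p}$. The collision term is then $-(\rho/\tau)C\psi$, where
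$$\frac\rho\tau=\frac{2\pi m\langle\sigma\rangle(k_BT)^2}{\hbar^3},\qquad C\psi=\frac2{\pi^2}\left[\frac{w*w*w}{w}\,\psi-\alpha_k\,w*w*\psi\right],$$
$$\alpha_k=\frac{\left\langle\sigma\left[P_k(1-2s_1^2)+P_k(1-2s_2^2)-P_k(2s_0^2-1)\right]\right\rangle}{\langle\sigma\rangle}.$$
The Fourier transform of $w$ is $\pi\,\mathrm{sech}\,u$, from which $w*w*w=\frac12(\pi^2+\xi^2)\,w$. Transforming $C\psi$ gives Eq. (3).

For constant $\sigma$, the identity $\int_0^1P_k(1-2s^2)\,ds=1/(2k+1)$ gives Eq. (4).

For the polarized gas $\sigma=18\mathcal V^2k_f^4y^4(s_1^2-s_2^2)^2$. We have
$$\langle(s_1^2-s_2^2)^2\rangle=\frac4{15},\qquad\alpha_2=1-12\,\frac{\langle\sigma s_1^2s_2^2\rangle}{\langle\sigma\rangle}=1-\frac{12}{21},$$
which gives Eq. (5).

It remains to check the gap. The quantity $1-\alpha_k$ is proportional to the mean of $\sigma|Y(\hat{\mathbf p}_1)+Y(\hat{\mathbf p}_2)-Y(\hat{\mathbf p}_3)-Y(\hat{\mathbf p}_4)|^2$, for any harmonic $Y$ of order $k$. This vanishes for $k=0,1$. For $k\ge2$ it is positive: with $Y=Y_k^2$ and the total momentum along the polar axis, $Y(\hat{\mathbf p}_1)+Y(\hat{\mathbf p}_2)$ changes when the pair is rotated about that axis. Finally, $\alpha_k\to0$ by dominated convergence, so $\sup_{k\ge2}\alpha_k<1$.

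### A2. Relaxation times

The functions $\varphi_s=\mathrm{sech}\,u\;P_s'(\tanh u)$ satisfy
$$C_2\varphi_s=[s(s+1)-2\alpha_2]\,\mathrm{sech}^2u\;\varphi_s.$$
They are orthogonal and complete with weight $\mathrm{sech}^2u$, and have squared norm $2s(s+1)/(2s+1)$. For odd $s\le s'$,
$$\int\varphi_s\,\mathrm{sech}\,u\,du=2,\qquad\int\varphi_s\varphi_{s'}\,du=s(s+1).$$
Hence $C_2^{-1}\chi=2^{-1/2}\sum_st_s\varphi_s$ and
$$t_s=\frac{2s+1}{s(s+1)[s(s+1)-2\alpha_2]},\qquad\frac{\tau_\eta}\tau=\sum_st_s,\qquad\frac{\tau_2^2}{\tau^2}=\sum_s(2s-1)\Big(\sum_{s'\ge s}t_{s'}\Big)^2.$$
All sums run over odd positive integers. The series for $\tau_\eta$ is that of Ref. [10].

## Appendix B. Proof of Eq. (19)

Write $\Omega=\sqrt W$ and $b=QA\psi_0$. Then $\Gamma=\tau\gamma$, with
$$\gamma=\langle b,y^{-4}C^{-1}b\rangle.$$
This is finite because $b$ is a polynomial with $k=2$, and hence $O(y^2)$. If $b=0$, then $\psi_0$ is an exact eigenmode. We therefore assume $\gamma>0$.

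*An approximate mode.* Fix a small $\varepsilon>0$. Polynomials are dense in $L^2$ of any finite measure on $[0,1]$, so there is a real polynomial $F(y^2)$ with
$$\|y^{-2}(1-y^4F)\,b\|\le\varepsilon.$$
Put $\psi_1=-FC^{-1}b$ and $\gamma_F=\langle b,FC^{-1}b\rangle$. By the Schwarz inequality $\gamma_F=\gamma+O(\varepsilon)$, so $\gamma_F>0$.

Next choose $\psi_2=P\psi_2$ to solve
$$(PAP-i\Omega)\,\psi_2=\gamma_F\psi_0-PA\psi_1.$$
The right side lies in finitely many blocks with the same $l$ and $m_z$. On these, $PAP$ is anti-Hermitian and $i\Omega$ is simple, because $W$ increases with $n$. The right side is orthogonal to $\psi_0$, since $\langle\psi_0,A\psi_1\rangle=-\langle b,\psi_1\rangle=\gamma_F$. A polynomial solution $\psi_2$ therefore exists.

For $\Psi=\psi_0+\tau(\psi_1+\psi_2)$ we find
$$\left(A+y^4C/\tau-i\Omega-\tau\gamma_F\right)\Psi=R_1+R_2,$$
$$R_1=(1-y^4F)\,b+\tau\,Q\left[(A-i\Omega)\psi_1+A\psi_2\right],\qquad R_2=-\tau^2\gamma_F(\psi_1+\psi_2).$$
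The term in $R_1$ proportional to $\tau$ is a polynomial containing only $k\ge1$, so it is $O(y)$. Near the edge the measure is $y^2dy$. Thus $R_1=QR_1$ and $\|y^{-2}R_1\|\le\varepsilon+O(\tau)$, while $\|R_2\|=O(\tau^2)$. The constants in these remainders may depend on $F$.

*The error.* Let $\delta=\psi(t)-e^{-(i\Omega+\tau\gamma_F)t}\Psi$. The evolution is a contraction, so $\|\delta\|$ is bounded, and $\|\delta(0)\|=O(\tau)$. The factor $y^4$ commutes with $C$ and $Q$. Using $C\ge gQ$ we obtain
$$\frac d{dt}\|\delta\|^2\le-\frac{2g}\tau\|y^2Q\delta\|^2+2\|y^2Q\delta\|\,\|y^{-2}R_1\|+2\|\delta\|\,\|R_2\|\le\frac{\tau\varepsilon^2}{2g}+O(\tau^2).$$
For $t\le\theta/\tau$ this gives $\|\delta\|^2\le\theta\varepsilon^2/2g+O(\tau)$.

Letting $\tau\to0$ and then $\varepsilon\to0$ proves the convergence in Eq. (19) on $0\le t\le\theta/\tau$, for any fixed $\theta$. At later times both terms in Eq. (19) have norm at most $e^{-\gamma\theta}+o(1)$, again by contraction. Letting $\theta\to\infty$ completes the proof.
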